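\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{Generating All Maximal Feasible Subsystems Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An infeasible system of linear inequalities can be repaired by deleting constraints, and the minimal repairs correspond to its \emph{maximal feasible subsystems}. Khachiyan, Boros, Borys, Elbassioni and Gurvich proved that generating all minimal infeasible subsystems is NP-hard. To our knowledge, the same question for maximal feasible subsystems has remained open. We settle it.

In the first part we describe the feasible subsystems by sign patterns of dictionary rows, in the spirit of the redundancy certificates of Fukuda, G\"artner and Szedl\'ak. The rows that certify infeasibility can be prescribed to be the vertices of any simple polytope, and only their zero patterns matter.

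In the second part we encode a Boolean formula in these zero patterns. It follows that it is NP-complete to decide whether a given list of maximal feasible subsystems is incomplete. This holds even if the system is in general position and each listed subsystem omits just two inequalities. Hence there is no output-polynomial algorithm unless $\mathrm{P}=\mathrm{NP}$. The same is true for the maximal subsets of a vector configuration that lie in an open halfspace, for its minimal positively spanning subsets, and for the minimal cut sets of a metabolic network. We also obtain that it is coNP-complete to decide whether a simple polytope is flag.
\end{abstract}

\noindent\textbf{Keywords:} system of linear inequalities, maximal feasible subsystem, signed dictionary, output sensitive algorithm, flag polytope

\section{Introduction}

When a linear model has no solution, one would like to know in which ways it can be repaired. The simplest repair is to give up some of the constraints, and no more of them than necessary.

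We consider systems with rational data of the form
\begin{equation}\label{eq:system}
\begin{array}{rcll}
x_B &=& b-Ax_N\\
x_e &\geq& 0, & \forall e\in E:=B\cup N,
\end{array}
\end{equation}
where $|B|=n$ and $|N|=d$. These are $n+d$ linear inequalities in the $d$ unknowns $x_N$. Suppose that (\ref{eq:system}) is infeasible. A set $S\subseteq E$ is a \emph{correction set} if the system becomes feasible when the constraints $x_e\geq 0$, $e\in S$, are deleted. The complements of the inclusion-minimal correction sets are the \emph{maximal feasible subsystems}.

One maximal feasible subsystem is found by solving $n+d$ linear programs. There may be exponentially many, so an algorithm that lists them all should be measured by the combined size of input and output. It is \emph{output-polynomial} if its running time is polynomial in this size. As usual, we say that generating a family of sets is \emph{NP-hard} if it is NP-hard to decide whether a given list of its members is incomplete.

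The \emph{minimal infeasible subsystems} are well understood in this respect. Gleeson and Ryan~\cite{GR} identified them with the vertices of a polyhedron, and Khachiyan et al.~\cite{KBBEG} proved that generating them is NP-hard. For systems in general position that polyhedron is simple, and reverse search~\cite{AF} lists them in output-polynomial time.

Less is known about maximal feasible subsystems. Finding one of maximum cardinality is NP-hard~\cite{AK}, but this does not exclude an output-polynomial algorithm. The minimal correction sets are the minimal transversals of the minimal infeasible subsystems. Therefore the two families together can be generated in quasi-polynomial time in their joint size~\cite{FK,GK}. This does not help if the second family is much larger than the first (see Appendix~\ref{sec:examples}). Kobayashi, Kurita and Wasa~\cite{KKW} recently showed that, under the Exponential Time Hypothesis, minimal transversals cannot be generated in output-polynomial time. That result concerns explicitly given hypergraphs, and the hypergraphs that arise from linear systems are very special~\cite{APT}.

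The homogeneous version of the question is one of four geometric generation problems discussed in~\cite{KBBEG}. Let $\mathcal A$ be a finite set of vectors. A \emph{simplex} is a minimal subset of $\mathcal A$ whose convex hull contains the origin, and an \emph{anti-simplex} is a maximal subset whose convex hull does not. \emph{Bodies} and \emph{anti-bodies} are defined in the same way, with the interior of the convex hull. Thus the anti-simplices are the maximal feasible subsystems of the strict system $a^Tx>0$, $a\in\mathcal A$. Simplices are the vertices of a polytope, and we do not treat them here. Boros et al.~\cite{BEGK} proved that generating anti-bodies is NP-hard, and that generating bodies is at least as hard as generating minimal transversals. We know of no hardness result for anti-simplices, and of no stronger one for bodies.

Fukuda, G\"artner and Szedl\'ak~\cite{FGS} showed that the redundancy of a constraint is always certified by the \emph{signs} in one row of one dictionary, and they used such certificates to design an algorithm. Infeasibility has similar certificates. A certificate survives the deletion of a set $S$ of constraints precisely if it has zeros on $S$. So we first design a family of certificates with suitable zero patterns, and then write down the system that has these certificates.

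\paragraph*{Statement of Results.}
Theorem~\ref{thm:certificate} associates a system with every simple polytope $P$. Its minimal correction sets are the minimal sets of facets of $P$ that have no common point. Lemma~\ref{lem:perturb} shows that the system can be put into general position.

Our main result is Theorem~\ref{thm:main}: generating all maximal feasible subsystems is NP-hard, even for systems in general position. It is already hard to decide whether all minimal correction sets have size two, or whether one of them has size at least $n/3$. In particular, no output-polynomial algorithm exists unless $\mathrm{P}=\mathrm{NP}$ (Corollary~\ref{cor:time}). In general position, the minimal infeasible subsystems are thus easy to list, while the maximal feasible ones are not.

In Theorem~\ref{thm:consequences} we deduce that generating anti-simplices and generating bodies are both NP-hard. The same theorem covers missing faces of polytopes, minimal cut sets of metabolic networks, and the sets of constraints on which the redundancy of a given constraint depends.

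\section{Basics}\label{sec:basics}

We first fix our notation for dictionaries and polytopes. Standard facts on polyhedra and on the complexity of linear programming can be found in~\cite{Schrijver}. We write $[m]=\{1,\dots,m\}$, and $\mathbf 1_t$ for the unit vector with index $t$.

\subsection{Systems in Dictionary Form}

Let $\Gamma$ be a matrix of rank $n$ with $n$ rows and with columns $\gamma_e$, $e\in E$. Consider the system $\Gamma x=\beta$, $x\geq 0$. A \emph{basis} is a set $B\subseteq E$ that indexes $n$ linearly independent columns. With $N=E\setminus B$, solving for $x_B$ gives the \emph{dictionary}
\[
x_r=d_{rg}+\sum_{j\in N}d_{rj}x_j,\qquad r\in B,
\]
where $g$ is the index of the constant column. This brings the system into the form (\ref{eq:system}). Which sets are correction sets does not depend on $B$.

The system is in \emph{general position} if all $n\times n$ minors of $[\Gamma,\beta]$ are nonzero. By Cramer's rule, no dictionary then has a zero entry.

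Row $r$ is \emph{inconsistent} if $d_{rg}<0$ and $d_{rj}\leq 0$ for all $j\in N$. Its \emph{support} is $\{r\}\cup\{j\in N: d_{rj}<0\}$. The nonnegativity constraints in the support cannot all be satisfied.

\subsection{Faces and Nonfaces}

Let
\[
P=\{z\in\R^D : h_e(z)\geq 0,\ \forall e\in E\}
\]
be a nonempty polytope, where $D\geq 1$ and the $h_e$ are affine functions. Constraint $e$ is \emph{tight} at $z$ if $h_e(z)=0$. We call $P$, with this description, \emph{simple} if at every point of $P$ the tight constraints have linearly independent gradients. Then $P$ has dimension $D$, and exactly $D$ constraints are tight at each vertex.

A set $S\subseteq E$ is a \emph{face set} if all its constraints are tight at a common point of $P$. Equivalently, they are tight at a common vertex. Otherwise $S$ is a \emph{nonface}. A simple polytope, described by its facets, is \emph{flag} if all its minimal nonfaces have size two. In other words, facets that meet pairwise have a common point.

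Write $h_e(z)=\gamma_e^T(z,1)$ with $\gamma_e\in\R^{D+1}$, and let $\Gamma$ be the matrix with columns $\gamma_e$. If $P$ is simple, then it is bounded and has an interior point. Hence $\Gamma$ has rank $D+1$, and
\begin{equation}\label{eq:cone}
\{\zeta\in\R^{D+1}:\Gamma^T\zeta\geq 0\}=\{\lambda\,(z,1): \lambda\geq 0,\ z\in P\}.
\end{equation}

\section{Certificates}\label{sec:certificates}

Let $P$ be a simple polytope as above. Put $n=D+1$, and let $\omega$ be the last unit vector of $\R^n$. We associate with $P$ the system
\begin{equation}\label{eq:sigma}
\Sigma(P):\qquad \Gamma x=-\omega,\qquad x_e\geq 0,\quad\forall e\in E.
\end{equation}
Its equations say that $\sum_{e\in E}h_e(z)\,x_e=-1$ for all $z$. Each point of $P$ therefore proves that $\Sigma(P)$ is infeasible.

\subsection{A Certificate for the Infeasibility of a Subsystem}

We call a dictionary \emph{$S$-inconsistent} if it has an inconsistent row whose support is disjoint from $S$. Such a row has the following sign pattern, where $\ominus$ stands for a nonpositive entry.

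\begin{center}
\begin{tabular}{r|c|c|c|}
\multicolumn{1}{r}{} & \multicolumn{1}{c}{$g$} & \multicolumn{1}{c}{$N\setminus S$} & \multicolumn{1}{c}{$N\cap S$}\\ \cline{2-4}
 & & & \\
$r\notin S$ & $-$ & $\ominus\ \cdots\ \ominus$ & $0\ \cdots\ 0$\\
 & & & \\ \cline{2-4}
\multicolumn{1}{r}{} & \multicolumn{3}{c}{$S$-inconsistent}
\end{tabular}
\end{center}

This is the counterpart for infeasibility of the redundancy certificate in~\cite{FGS}. The equivalence of the first two statements below is Farkas' lemma, used in the same way as in~\cite{GR,APT}.

\begin{Theorem}[\textbf{Infeasibility Certificate}]\label{thm:certificate}
For every $S\subseteq E$ the following are equivalent.
\begin{enumerate}
\item $S$ is not a correction set of $\Sigma(P)$.
\item $S$ is a face set of $P$.
\item $\Sigma(P)$ has an $S$-inconsistent dictionary.
\end{enumerate}
In particular, the minimal correction sets of $\Sigma(P)$ are the minimal nonfaces of $P$.
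\end{Theorem}

\begin{proof}
Assume 1. By Farkas' lemma there is a vector $\zeta$ with $\zeta^T\omega>0$ and $\Gamma^T\zeta\geq 0$, such that $\gamma_e^T\zeta=0$ for all $e\in S$. After scaling, $\zeta=(z,1)$. Then $z$ is a point of $P$ at which $S$ is tight, which gives 2.

Assume 2. Let $z$ be a vertex at which $S$ is tight, and let $r$ be a constraint that is not tight at $z$. The $D$ tight constraints together with $r$ form a basis $B$. The equation $\sum_e h_e(z)x_e=-1$ follows from $\Gamma x=-\omega$, and $x_r$ is the only basic variable that occurs in it. Hence row $r$ of the dictionary is
\[
x_r=-\frac{1}{h_r(z)}-\sum_{j\in N}\frac{h_j(z)}{h_r(z)}\,x_j .
\]
This row is inconsistent, and its support is disjoint from $S$. This gives 3.

Finally, an inconsistent row whose support is disjoint from $S$ still proves infeasibility after the constraints in $S$ have been deleted. So 3 implies 1.
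\end{proof}

\subsection{Certificates in General Position}

A small perturbation removes all zeros from the dictionaries without changing the correction sets.

\begin{Lemma}\label{lem:perturb}
Given a simple polytope $P$ with integer data, one can compute in polynomial time a simple polytope $P'$ with the same face sets, such that $\Sigma(P')$ is in general position.
\end{Lemma}

\begin{proof}
Identify $E$ with $\{1,\dots,|E|\}$. Define $P'$ by the vectors
\[
\gamma'_e=\gamma_e+\epsilon\,(1,e,e^2,\dots,e^D)^T .
\]
Every $n\times n$ minor of $[\Gamma',\omega]$ is a polynomial in $\epsilon$ with integer coefficients. It is not the zero polynomial, since its leading coefficient is, up to sign, a Vandermonde determinant. We can compute a common bound $M\geq 1$, of polynomial bit length, on the absolute values of all these coefficients. For $\epsilon=1/(3M)$, each polynomial has the sign of its lowest nonzero coefficient. So all minors become nonzero, and those that were nonzero keep their signs. In particular, the constraints that are tight at a point of $P'$ have independent gradients.

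Let $T$ be the set of constraints that are tight at a vertex $z$ of $P$. By Cramer's rule, for $e\notin T$ we have
\[
h_e(z)=\det(\gamma_T,\gamma_e)/\det(\gamma_T,\omega)>0 .
\]
Both determinants keep their signs. Hence $T$ is also the set of tight constraints at a vertex of $P'$. Call such vertices of $P'$ \emph{old}.

Every subset of $T$ of size $D-1$ is tight at a second vertex of $P$, and thus at a second old vertex. So all $D$ edges of $P'$ at an old vertex end in old vertices. The graph of a pointed polyhedron is connected. Therefore all vertices of $P'$ are old, and $P'$ has no unbounded edge. It follows that $P'$ is a polytope with the same face sets as $P$.
\end{proof}

\section{Hardness of Generating Maximal Feasible Subsystems}\label{sec:hardness}

By Section~\ref{sec:certificates}, it suffices to find a simple polytope whose minimal nonfaces are a known list of pairs, together with further sets that exist only if a given formula is satisfiable. This pattern of reduction is familiar from other generation problems~\cite{LLR,GK,KBBEG}. The difficulty is that convexity tends to create exponentially many unwanted nonfaces. Appendix~\ref{sec:simplexbase} gives an example.

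\subsection{The Reduction}

Let $\varphi$ be a formula in conjunctive normal form with $q$ variables and $m\geq 3$ clauses. We assume that every clause has at most three literals, and that every variable occurs exactly twice positively and once negatively. Satisfiability is NP-complete for such formulas, by an argument of Tovey~\cite{Tovey}. Start from a 3-CNF formula and repeat each clause. Give every occurrence its own variable, and join the copies of each original variable by a cycle of implications. Each new variable now occurs three times and with both signs, so it remains to negate some of them.

For an occurrence $o$ of a variable, let $c(o)\in[m]$ be its clause and $p(o)\in\{1,2,3\}$ its position in that clause. Different occurrences in one clause have different positions. Counting occurrences shows that $q\leq m$. Put
\[
W=10m^3,\qquad L=3W .
\]

The polytope $P_\varphi$ has a coordinate $y_t$ for every clause $t$, and two coordinates $u_i,v_i$ for every variable $i$. It lies in the hyperplane
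\begin{equation}\label{eq:sum}
y_1+\dots+y_m=4m,
\end{equation}
which we identify with $\R^D$, $D=m-1+2q$, by eliminating $y_m$. There are three kinds of constraints.

The \emph{base constraint} $(k,j)$, for distinct $k,j\in[m]$, is
\begin{equation}\label{eq:base}
y_k-y_j\leq W+kj .
\end{equation}
Let $Y\subseteq\R^m$ be the set defined by (\ref{eq:sum}) and (\ref{eq:base}).

Every variable $i$ has five \emph{sides}, with associated functions
\[
\ell_{i1}=u_i,\quad \ell_{i2}=v_i,\quad \ell_{i3}=2L-u_i,\quad \ell_{i4}=3L-u_i-v_i,\quad \ell_{i5}=2L-v_i .
\]
Two sides of the same variable are \emph{adjacent} if their numbers differ by $\pm1$ modulo $5$. Each side $a$ has the \emph{flat constraint}
\begin{equation}\label{eq:flat}
\ell_{ia}\geq 0 .
\end{equation}
We attach the two positive occurrences of $i$ to sides $1$ and $2$, and the negative occurrence to side $4$. Sides $1$ and $2$ are adjacent, and neither is adjacent to side $4$. If the occurrence $o$ is attached to side $a$, then this side also has the \emph{sloped constraint}
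\begin{equation}\label{eq:sloped}
\ell_{ia}\geq p(o)-y_{c(o)} .
\end{equation}
In that case we call (\ref{eq:flat}) and (\ref{eq:sloped}) the flat and the sloped constraint \emph{of $o$}.

Altogether there are $m(m-1)+8q$ constraints, with integer coefficients of absolute value $\mathcal O(m^3)$. The polytope is a variant of the deformed products of Amenta and Ziegler~\cite{AZ}: a product of $q$ pentagons that move in a piecewise linear way over $Y$.

Two base constraints $(k,j)$ and $(k',j')$ are \emph{compatible} if
\[
k\neq j',\qquad k'\neq j,\qquad (k-k')(j-j')\leq 0 .
\]
A \emph{conflict} is a pair of constraints of one of the following types.
\begin{itemize}
\item[(C1)] Two constraints on distinct, nonadjacent sides of the same variable.
\item[(C2)] The sloped constraint of $o$ and the flat constraint of $o'$, where $c(o)=c(o')$ and $p(o)<p(o')$.
\item[(C3)] A base constraint $(k,j)$, together with either the sloped constraint of an occurrence in clause $k$ or the flat constraint of an occurrence in clause $j$.
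\item[(C4)] Two base constraints that are not compatible.
\end{itemize}
A \emph{selection} consists of the sloped constraints of $m$ occurrences, one from each clause, such that no variable is chosen both positively and negatively. A selection exists if and only if $\varphi$ is satisfiable.

\begin{Theorem}\label{thm:main}
Given an infeasible system (\ref{eq:system}) and a list of maximal feasible subsystems, it is NP-complete to decide whether there is a further one. This remains true if the system is in general position, every listed subsystem omits exactly two constraints, and every unlisted one omits at least $n/3$ constraints.
\end{Theorem}

\begin{Corollary}\label{cor:time}
The maximal feasible subsystems cannot be generated in output-polynomial time unless $\mathrm P=\mathrm{NP}$. They cannot be generated in time quasi-polynomial in the size of input and output, unless every problem in NP has a quasi-polynomial algorithm.
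\end{Corollary}

Both statements are consequences of the next lemma.

\begin{Lemma}\label{lem:nonfaces}
$P_\varphi$ is a simple polytope. Its minimal nonfaces are exactly the conflicts and the selections.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:time}]
Whether a given set $S$ is a minimal correction set can be checked with $|S|+1$ linear programs. So the problem is in NP.

Given $\varphi$, apply Lemma~\ref{lem:perturb} to $P_\varphi$, and let $\Sigma$ be the system (\ref{eq:sigma}) of the resulting polytope, written in the form (\ref{eq:system}). It is infeasible and in general position, and $n=m+2q\leq 3m$. By Theorem~\ref{thm:certificate} and Lemma~\ref{lem:nonfaces}, its minimal correction sets are the conflicts and the selections. We list the complements of the conflicts, which takes polynomial time. The list is incomplete if and only if $\varphi$ is satisfiable. Every missing subsystem omits $m\geq n/3$ constraints. This proves the theorem.

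For the corollary, suppose that a generation algorithm with one of the stated time bounds exists. Run it on $\Sigma$ for as many steps as its bound allows for an output consisting of the listed subsystems. The formula is unsatisfiable if and only if the algorithm halts within this time and its output is the list.
\end{proof}

For the proof of Lemma~\ref{lem:nonfaces} we need two lemmas about $Y$ and one about the pentagons. Call a set $T$ of pairwise compatible base constraints a \emph{staircase}, and write
\[
K(T)=\{k:(k,j)\in T\text{ for some }j\},\qquad J(T)=\{j:(k,j)\in T\text{ for some }k\}.
\]
These two sets are disjoint. Staircases are familiar from triangulations of products of simplices and of root polytopes; see for example~\cite{Hetyei}. We prove what we need directly.

\begin{Lemma}\label{lem:base}
Let $y\in Y$.
\begin{enumerate}
\item $y_t\geq 4-W-m^2$ for all $t\in[m]$. In particular, $Y$ is bounded.
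\item If $(k,j)$ is tight at $y$, then $y_k>3$ and $y_j<1$.
\item The base constraints that are tight at $y$ form a staircase.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any two coordinates of $y$ differ by at most $W+m^2$, and the largest one is at least $4$. This gives the first statement.

Let $(k,j)$ be tight. Then $y_k-y_j\geq W$, and therefore $y_j-m^2\leq y_t\leq y_k+m^2$ for all $t$. By (\ref{eq:sum}),
\begin{align*}
4m&\leq (y_k-W)+(m-1)(y_k+m^2)<my_k-9m^3,\\
4m&\geq (y_j+W)+(m-1)(y_j-m^2)>my_j+9m^3 .
\end{align*}
Hence $y_k>4+9m^2$ and $y_j<4-9m^2$, which gives the second statement.

Let $(k,j)$ and $(k',j')$ be tight. The second statement shows that $k\neq j'$ and $k'\neq j$. So $(k,j')$ and $(k',j)$ are base constraints, and
\[
2W+kj+k'j'=(y_k-y_{j'})+(y_{k'}-y_j)\leq 2W+kj'+k'j .
\]
This says that $(k-k')(j-j')\leq 0$.
\end{proof}

\begin{Lemma}\label{lem:staircase}
Let $T$ be a nonempty staircase, and let a number $\eta_t\in[1,3]$ be given for each $t\notin K(T)\cup J(T)$. Then there is a point $y\in Y$ at which $T$ is tight, such that $y_t=\eta_t$ for all these $t$.
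\end{Lemma}

\begin{proof}
Write $K=K(T)$ and $J=J(T)$. For $t,k,j\in[m]$ define
\[
s_t=\max\{j':(k',j')\in T,\ k'>t\},\qquad a_k=\sum_{t<k}s_t,\qquad b_j=\max_{t\in[m]}\,(a_t-tj),
\]
where $s_t=0$ if the set is empty. Then $0\leq a_k\leq m^2$ and $|b_j|\leq m^2$. Moreover,
\begin{equation}\label{eq:potentials}
a_k-b_j\leq kj\quad\text{for all }k,j\in[m],\qquad\text{with equality if }(k,j)\in T .
\end{equation}
The inequality holds by the definition of $b_j$. For the equality, let $(k,j)\in T$. The sequence $a_t-tj$ has the increments $s_t-j$. For $t<k$ we have $s_t\geq j$, because $(k,j)\in T$. For $t\geq k$ we have $s_t\leq j$, because $T$ is a staircase. So the sequence is largest at $t=k$.

Now set
\[
y_k=\alpha+a_k\quad(k\in K),\qquad y_j=\alpha-W+b_j\quad(j\in J),\qquad y_t=\eta_t\quad(t\notin K\cup J),
\]
where $\alpha$ is determined by (\ref{eq:sum}). That is,
\[
(|K|+|J|)\,\alpha=|J|\,W+\rho,\qquad\text{where } |\rho|\leq 4m+m\cdot m^2\leq 2m^3 .
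\]
Since $K$ and $J$ are nonempty and $|K|+|J|\leq m$, both $\alpha$ and $W-\alpha$ are at least $(W-2m^3)/m=8m^2$. Consequently,
\[
8m^2\leq y_k\leq W-7m^2\quad(k\in K),\qquad -W+7m^2\leq y_j\leq-7m^2\quad(j\in J).
\]

It remains to check the base constraints $(k,j)$. If $k\in K$ and $j\in J$, then $y_k-y_j=W+a_k-b_j$. By (\ref{eq:potentials}) the constraint holds, and it is tight if it belongs to $T$. If $k\notin K$, then $y_k\leq 3$ and $y_j\geq -W+7m^2$. If $j\notin J$, then $y_j\geq 1$ and $y_k\leq W-7m^2$. In both cases $y_k-y_j<W$.
\end{proof}

\begin{Lemma}\label{lem:pentagon}
Fix $y\in Y$ and a variable $i$. The points $(u_i,v_i)$ that satisfy the constraints of $i$ form a pentagon, whose edges in cyclic order correspond to the sides $1,\dots,5$. The flat constraints of sides $3$ and $5$ are tight exactly on their edges. For an occurrence $o$ of $i$ and a point of the pentagon, the following hold.
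\begin{enumerate}
\item The sloped constraint of $o$ is tight if and only if the point lies on the edge of $o$ and $y_{c(o)}\leq p(o)$.
\item The flat constraint of $o$ is tight if and only if the point lies on the edge of $o$ and $y_{c(o)}\geq p(o)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $o$ be attached to side $a$. Its two constraints together say that $\ell_{ia}\geq\delta_a$, where
\[
\delta_a=\max\{0,\ p(o)-y_{c(o)}\}.
\]
By Lemma~\ref{lem:base} we have $0\leq\delta_a<W+m^2<L/2$. The region is the box $[\delta_1,2L]\times[\delta_2,2L]$, intersected with the halfplane $u_i+v_i\leq 3L-\delta_4$. Since $\delta_1,\delta_2<L-\delta_4<2L$, this is the pentagon with the vertices
\[
(\delta_1,\delta_2),\quad(2L,\delta_2),\quad(2L,L-\delta_4),\quad(L-\delta_4,2L),\quad(\delta_1,2L).
\]
A constraint of $o$ is tight if and only if $\ell_{ia}=\delta_a$ and its right-hand side attains the maximum in the definition of $\delta_a$.
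\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonfaces}]
The set $Y$ contains $(4,\dots,4)$. By Lemmas~\ref{lem:base} and~\ref{lem:pentagon}, $P_\varphi$ is therefore nonempty and bounded.

\medskip\noindent
\emph{Conflicts and selections are nonfaces.} For (C1) and (C2) this follows from Lemma~\ref{lem:pentagon}. For (C3) it follows from Lemma~\ref{lem:pentagon} and the second statement of Lemma~\ref{lem:base}, because all positions lie between $1$ and $3$. For (C4) it is the third statement of Lemma~\ref{lem:base}. If a selection were tight at a point of $P_\varphi$, then $y_t\leq 3$ would hold for all $t$, contradicting (\ref{eq:sum}).

\medskip\noindent
\emph{Every nonface contains a conflict or a selection.} Let $S$ be a set of constraints that contains neither. We construct a point of $P_\varphi$ at which $S$ is tight.

We say that the sloped constraint of $o$ \emph{requires} $y_{c(o)}\leq p(o)$, and that the flat constraint of $o$ \emph{requires} $y_{c(o)}\geq p(o)$. As $S$ contains no conflict (C2), every clause $t$ has a value $\eta_t\in[1,3]$ that meets all requirements of $S$ on $y_t$. As $S$ contains no conflict (C4), its base constraints form a staircase $T$. We first find a point $y\in Y$ at which $T$ is tight and all requirements of $S$ are met.

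Suppose that $T\neq\emptyset$. Take the point $y$ of Lemma~\ref{lem:staircase}. The requirements on the coordinates outside $K(T)\cup J(T)$ hold by the choice of $\eta$. Since $S$ contains no conflict (C3), it requires only lower bounds on $y_k$ for $k\in K(T)$, and only upper bounds on $y_j$ for $j\in J(T)$. These hold because $y_k>3$ and $y_j<1$, by Lemma~\ref{lem:base}.

Suppose that $T=\emptyset$. Some clause $t_0$ has no sloped constraint in $S$. Otherwise we could pick one from each clause, and these would form a selection, because $S$ contains no conflict (C1). Put $y_t=\eta_t$ for $t\neq t_0$, and determine $y_{t_0}$ by (\ref{eq:sum}). Then $y_{t_0}\geq m+3$, and $S$ requires only lower bounds on this coordinate, so all requirements are met. All coordinates lie in $[1,4m]$, and hence $y\in Y$.

Now consider a variable $i$. Since $S$ contains no conflict (C1), the sides of $i$ that carry a constraint of $S$ are pairwise adjacent. So there are at most two of them, and the pentagon of $i$ over $y$ has a vertex on all corresponding edges. Let $(u_i,v_i)$ be such a vertex. By Lemma~\ref{lem:pentagon}, all constraints in $S$ are tight at the resulting point.

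\medskip\noindent
\emph{Minimality.} Conflicts have size two, and selections have size $m\geq 3$. A selection contains no conflict (C1) by its definition, and no other conflict because all its constraints are sloped. So none of these sets properly contains another one. Together with the two previous steps, this shows that they are exactly the minimal nonfaces.

\medskip\noindent
\emph{Simplicity.} Fix a point of $P_\varphi$. Consider a vanishing linear combination of the gradients, taken in $\R^{m+2q}$, of the tight constraints and of the equation (\ref{eq:sum}). We have to show that all its coefficients are zero.

For each variable $i$, tight constraints occur on at most two sides, and their gradients are independent in the coordinates $(u_i,v_i)$. So on each side the coefficients of the tight constraints sum to zero. A side with one tight constraint therefore has coefficient zero. A side with two tight constraints belongs to an occurrence $o$ with $y_{c(o)}=p(o)$, and it contributes a multiple of $\mathbf 1_{c(o)}$.

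Let $Z$ be the set of clauses of these occurrences. Each clause in $Z$ arises from only one occurrence, since the positions within a clause are distinct. We have $Z\neq[m]$ by (\ref{eq:sum}). Let $T$ be the staircase of tight base constraints. By Lemma~\ref{lem:base}, $Z$ is disjoint from $K(T)\cup J(T)$. What remains of the linear combination is a relation
\[
\sum_{(k,j)\in T}\lambda_{kj}(\mathbf 1_j-\mathbf 1_k)+\sum_{t\in Z}\mu_t\mathbf 1_t+\nu\sum_{t\in[m]}\mathbf 1_t=0 .
\]
Adding up the coordinates outside $Z$ gives $\nu=0$. The coordinates in $Z$ then give $\mu=0$. Finally, order $T$ by increasing $k$, and for equal $k$ by decreasing $j$. As $T$ is a staircase, $j$ never increases in this order. So each pair has a larger $k$ than all earlier pairs, or a smaller $j$ than all earlier pairs. Since $K(T)\cap J(T)=\emptyset$, each pair involves a coordinate that no earlier pair involves. Hence $\lambda=0$.
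\end{proof}

\subsection{Related Generation Problems}

The same polytope settles several other problems. One of them comes from systems biology~\cite{KG,HKS}. A metabolic network with irreversible reactions is given by a matrix $R$, and its \emph{fluxes} are the vectors $f\geq 0$ with $Rf=0$. A \emph{cut set} for a target reaction $\tau$ is a set $S$ of reactions such that every flux with $f_S=0$ has $f_\tau=0$.

\begin{Theorem}\label{thm:consequences}
Generating each of the following families is NP-hard.
\begin{enumerate}
\item The anti-simplices of a set of vectors in $\R^d$, even if any $d$ of the vectors are linearly independent.
\item The bodies of a set of vectors.
\item The minimal nonfaces of a simple polytope given by its facets. Moreover, deciding whether such a polytope is flag is coNP-complete.
\item The minimal cut sets of a metabolic network.
\item For a feasible system (\ref{eq:system}) with a redundant constraint $x_r\geq 0$, the minimal sets of other constraints whose deletion makes it nonredundant.
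\end{enumerate}
\end{Theorem}

\begin{proof}
Let $P$ be obtained from $P_\varphi$ by Lemma~\ref{lem:perturb}, and let $\Gamma$ be its matrix. In each case we construct an instance whose solutions correspond, in an explicit way, to the minimal nonfaces of $P$. The list of conflicts is then incomplete if and only if $\varphi$ is satisfiable.

\medskip\noindent
1. Let $a_e\in\R^d$, $e\in E$, be the rows of a matrix whose columns form a basis of $\ker\Gamma$. Any $d$ of these rows are independent, because the complementary $n\times n$ minor of $\Gamma$ is nonzero. The linear dependencies of the $a_e$ are the vectors $\Gamma^T\zeta$. So the origin lies in the convex hull of $\{a_e:e\notin S\}$ if and only if some nonzero vector $\Gamma^T\zeta\geq 0$ vanishes on $S$. By (\ref{eq:cone}) this means that $S$ is a face set. Hence the anti-simplices are the complements of the minimal nonfaces.

\medskip\noindent
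2. In $\R^n\times\R^E$ take the vectors
\[
(\gamma_e,\mathbf 1_e),\qquad(0,-\mathbf 1_e),\qquad(-\gamma_e,0),\qquad e\in E .
\]
A subset has the origin in the interior of its convex hull if and only if no nonzero linear functional is nonnegative on it. Coordinate $e$ is positive on only one of the vectors and negative on only one. So every body contains all vectors of the first two kinds.

Add to these the vectors of the third kind with $e\in S$. A functional $(\zeta,\xi)$ is nonnegative on the resulting set if and only if
\[
\gamma_e^T\zeta\geq-\xi_e\geq 0\quad(e\in E),\qquad\gamma_e^T\zeta\leq 0\quad(e\in S).
\]
If $\zeta=0$, these conditions force $\xi=0$. By (\ref{eq:cone}), a solution with $\zeta\neq 0$ exists if and only if $S$ is a face set. Hence the bodies correspond to the minimal nonfaces.

\medskip\noindent
3. Every single constraint of $P$ is a face set, so by simplicity it defines a facet. By Lemma~\ref{lem:nonfaces}, $P$ is flag if and only if $\varphi$ is unsatisfiable. A nonface in which every pair is a face set can be verified by linear programming, so the problem is in coNP.

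\medskip\noindent
4. Let the reactions be $E\cup\{\tau\}$. Choose $R$ so that its kernel is $\{(\Gamma^T\zeta,\omega^T\zeta):\zeta\in\R^n\}$, where the last coordinate belongs to $\tau$. The fluxes with $f_\tau=1$ are the vectors with $f_e=h_e(z)$ for a point $z\in P$. So the minimal cut sets are $\{\tau\}$ and the minimal nonfaces.

\medskip\noindent
5. Take a new index $r$ and the system $\Gamma x=x_r\omega$, $x\geq 0$, $x_r\geq 0$, which has the solution zero. After the deletion of $S\subseteq E$, the constraint $x_r\geq 0$ is nonredundant if and only if the remaining constraints admit $x_r<0$. By scaling, this means that they admit $x_r=-1$, that is, $S$ is a correction set of $\Sigma(P)$. In particular, $x_r\geq 0$ is redundant if nothing is deleted. The claim follows from Theorem~\ref{thm:certificate}.
\end{proof}

\noindent
\textbf{Remark:} By polarity, statement 3 also applies to simplicial polytopes given by their vertices. It is thus coNP-complete to decide whether the Stanley--Reisner ideal of such a polytope is generated by quadratic monomials.

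\subsection{Discussion}

We have shown that generating the maximal feasible subsystems of a linear system is NP-hard, and that the same holds for anti-simplices and bodies. For the first two problems the hardness persists in general position, so it is not caused by degeneracy.

Statement 5 of Theorem~\ref{thm:consequences} marks a limit of redundancy detection. Whether a constraint is redundant can be read off a single signed dictionary~\cite{FGS}. The sets of constraints on which this redundancy depends are determined by the zero patterns of all such certificates together, and they cannot be listed efficiently unless $\mathrm P=\mathrm{NP}$.

Our systems have many variables in each inequality. Generating minimal infeasible subsystems is NP-hard already with two variables per inequality~\cite{KBBEG}, and our construction does not show whether this is also true for maximal feasible subsystems. A natural special case is to list the minimal sets of arcs that meet all negative cycles of a weighted digraph.

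\begin{thebibliography}{99}

\bibitem{AK}
E.~Amaldi and V.~Kann.
The complexity and approximability of finding maximum feasible subsystems of linear relations.
\emph{Theoretical Computer Science}, 147:181--210, 1995.

\bibitem{APT}
E.~Amaldi, M.~E. Pfetsch, and L.~E. Trotter, Jr.
On the maximum feasible subsystem problem, IISs and IIS-hypergraphs.
\emph{Mathematical Programming}, 95:533--554, 2003.

\bibitem{AZ}
N.~Amenta and G.~M. Ziegler.
Deformed products and maximal shadows of polytopes.
In \emph{Advances in Discrete and Computational Geometry}, Contemporary Mathematics 223, pages 57--90. AMS, 1999.

\bibitem{AF}
D.~Avis and K.~Fukuda.
A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra.
\emph{Discrete \& Computational Geometry}, 8:295--313, 1992.

\bibitem{BEGK}
E.~Boros, K.~Elbassioni, V.~Gurvich, and L.~Khachiyan.
Enumerating minimal dicuts and strongly connected subgraphs and related geometric problems.
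In \emph{Proc.\ IPCO 2004}, LNCS 3064, pages 152--162. Springer, 2004.

\bibitem{FK}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{Journal of Algorithms}, 21:618--628, 1996.

\bibitem{FGS}
K.~Fukuda, B.~G\"artner, and M.~Szedl\'ak.
Combinatorial redundancy detection.
arXiv preprint, December 2014.

\bibitem{GR}
J.~Gleeson and J.~Ryan.
Identifying minimally infeasible subsystems of inequalities.
\emph{ORSA Journal on Computing}, 2:61--63, 1990.

\bibitem{GK}
V.~Gurvich and L.~Khachiyan.
On generating the irredundant conjunctive and disjunctive normal forms of monotone Boolean functions.
\emph{Discrete Applied Mathematics}, 96--97:363--373, 1999.

\bibitem{HKS}
U.-U. Haus, S.~Klamt, and T.~Stephen.
Computing knock-out strategies in metabolic networks.
\emph{Journal of Computational Biology}, 15:259--268, 2008.

\bibitem{Hetyei}
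G.~Hetyei.
Delannoy orthants of Legendre polytopes.
\emph{Discrete \& Computational Geometry}, 42:705--721, 2009.

\bibitem{KBBEG}
L.~Khachiyan, E.~Boros, K.~Borys, K.~Elbassioni, and V.~Gurvich.
Generating all vertices of a polyhedron is hard.
\emph{Discrete \& Computational Geometry}, 39:174--190, 2008.

\bibitem{KG}
S.~Klamt and E.~D. Gilles.
Minimal cut sets in biochemical reaction networks.
\emph{Bioinformatics}, 20:226--234, 2004.

\bibitem{KKW}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{LLR}
E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Generating all maximal independent sets: NP-hardness and polynomial-time algorithms.
\emph{SIAM Journal on Computing}, 9:558--565, 1980.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{Tovey}
C.~A. Tovey.
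A simplified NP-complete satisfiability problem.
\emph{Discrete Applied Mathematics}, 8:85--89, 1984.

\end{thebibliography}

\appendix

\section{Examples}\label{sec:examples}

The first example shows that the minimal infeasible subsystems can far outnumber the maximal feasible ones. The second one explains the choice of the base polytope $Y$.

\subsection{Few Maximal Feasible Subsystems and Many Certificates}

Let $P$ be the cube $[0,1]^D$, with $h_i(z)=z_i$ and $h_{D+i}(z)=1-z_i$. Then $\Sigma(P)$ reads
\begin{align*}
x_i&=x_{D+i},\qquad\forall i\in[D],\\
x_{D+1}+\dots+x_{2D}&=-1,\\
x_e&\geq 0,\qquad\forall e\in[2D].
\end{align*}
The minimal correction sets are the $D$ pairs $\{i,D+i\}$ of opposite facets. A minimal infeasible subsystem contains exactly one constraint from each pair, so there are $2^D$ of them. A method that computes the minimal infeasible subsystems along the way needs exponential time on this instance.

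\subsection{Unwanted Nonfaces over a Simplex}\label{sec:simplexbase}

It is tempting to replace (\ref{eq:base}) by the simpler constraints $y_k\leq W$, and to enlarge $L$ so that Lemma~\ref{lem:pentagon} remains true. The base polytope is then a simplex.

Choose one occurrence from each of the clauses $2,\dots,m$, such that no variable is chosen with both signs. Let $S$ consist of their \emph{flat} constraints and the constraint $y_1\leq W$. If $S$ were tight, then $y_1+\dots+y_m\geq W+m-1>4m$. So $S$ is a nonface, and one checks that it is a minimal one. There can be exponentially many such sets even if $\varphi$ is unsatisfiable, and the reduction fails.

The constraints (\ref{eq:base}) avoid this. Each of them forces one coordinate to be large and another one to be small. These two coordinates absorb the equation (\ref{eq:sum}) and leave the others free, which is the content of Lemma~\ref{lem:staircase}.

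\end{document}
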